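\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathtools,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Blow-up stability for large self-similar solutions of mKdV]{Blow-up stability for self-similar solutions of arbitrary size of the modified Korteweg-de Vries equation}
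\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the modified Korteweg-de Vries equation, with either sign, near the blow-up time of a self-similar solution \emph{of any size}. For every perturbation whose Fourier transform is $O(\log^{-M}(2+|\xi|))$ with $M>8$, we construct a unique solution which behaves as the sum of the two. No derivative of the Fourier transform is needed. The interaction remainder loses exactly one logarithm with respect to the perturbation. This loss occurs around every nonzero self-similar solution, and it makes the stability estimate false at critical regularity.

The core of the proof is a sharp bound for the linearized flow in spaces of bounded Fourier transforms. It combines an explicit parametrix at high frequency with the absence of unstable modes, which we derive from the recursion operator of the equation.
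\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and motivation}

The subject of this article is the real modified Korteweg-de Vries equation
\begin{equation}\tag{mKdV}\label{mkdv}
\partial_tu+\partial_x^3u=2\sigma\,\partial_x(u^3),\qquad x\in\R,
\end{equation}
with $\sigma=1$ (defocusing) or $\sigma=-1$ (focusing). The factor $2$ disappears if $u$ is multiplied by $\sqrt2$. The solutions fixed by the scaling $u\mapsto\lambda u(\lambda^3t,\lambda x)$ are
\begin{equation}\label{eq:V}
\cS(t,x)=t^{-1/3}V(t^{-1/3}x),\qquad V''=\tfrac13(yV-\beta)+2\sigma V^3,\quad\beta\in\R,
\end{equation}
and the equation for $V$ is a rescaled second Painlev\'e equation. By a \emph{self-similar solution} we mean any such $\cS$ with $V$ real and bounded on $\R$. This includes the small solutions of \cite{PV,CCV19} and the Ablowitz--Segur solutions, which can be arbitrarily large. At $t=0$ the latter become combinations of a Dirac mass and a principal value, which correspond to corners and spirals for an associated flow of planar curves \cite{DK,KD}.

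The \emph{profile} of $u$ is the function $e^{-it\xi^3}\hat u(t,\xi)$. The profile $S$ of $\cS$ is bounded but does not decay in $\xi$. Hence $\cS$ is critical, and lies just outside the Cauchy theories of \cite{GV,HKV}. The blow-up stability problem asks, given a perturbation $z(\xi)$, for a solution with profile
\[ S(t,\xi)+z(\xi)+w(t,\xi),\qquad w(t)\to0\text{ as }t\to0^+. \]

Correia and C\^ote solved this problem for small $S$ and small regular $z$ in \cite{CC22}, building on \cite{CCV19,CCV20}. In \cite[Theorem 1.3]{CC24} they allowed any $z$ such that $\jap\xi^\nu(|z|+|z'|)$ is bounded, with $0<\nu<1/2$. Their remainder satisfies
\[ \|\jap\xi^\mu w(t)\|_{L^\infty}\lesssim t^\gamma\quad\text{for}\quad0<\mu<\nu,\quad0<\gamma<\tfrac13\min(\mu,\nu-\mu). \]
To our knowledge this is the strongest result available. It requires $S$ to be small, as does the more recent work \cite{CPS} on self-similar solutions of related equations. It also requires a derivative of $z$, and leaves open the exact loss between $z$ and $w$. Our aim is to remove both hypotheses, to determine the loss, and to come within a power of a logarithm of the critical space.

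\subsection{Main results and description of the proofs}

We call a nonincreasing function $\omega:[0,\infty)\to(0,\infty)$ \emph{admissible} if, for some $\nu\in(0,1/2)$, $M>8$ and $C>0$,
\begin{equation}\label{eq:omega}
\omega(r)\le C(r'/r)^\nu\omega(r')\quad(0<r\le r'),\qquad\omega(r)\le C\log^{-M}(2+r).
\end{equation}
The main examples are $\jap r^{-\nu}$ and $\log^{-M}(2+r)$. A \emph{perturbation} is a function $z$ with $z(-\xi)=\overline{z(\xi)}$. We write
\[ \|z\|_\omega=\sup_\xi\frac{|z(\xi)|}{\omega(|\xi|)},\qquad\ell(t,\xi)=\log(2+t|\xi|^3),\qquad\Omega(\xi)=\omega(|\xi|)\log(2+|\xi|). \]
For a continuous function $f$ on a compact interval $I$, and $\gamma\in\{3/4,1\}$, set
\begin{equation}\label{eq:norm}
\|f\|_{I,\gamma}=\sup_I|f|+\sup_{J\subset I,\ \tau\in\R}\frac{\jap{|I|\tau}^\gamma}{|I|}\Big|\int_Je^{it\tau}f(t)\,dt\Big|,\qquad\|f\|_I=\|f\|_{I,1},
\end{equation}
where $J$ runs over subintervals. Given $T>0$, let $t_k=2^{-k}T$ and $I_k=[t_k,t_{k-1}]$ for $k\ge1$. The space $X_\omega(T)$ consists of the functions $v(t,\xi)$, continuous in $t\in(0,T]$, for which
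\[ \|v\|_{X_\omega(T)}=\sup_{k\ge1}\,\sup_\xi\ \Omega(\xi)^{-1}\|v(\cdot,\xi)\|_{I_k}<\infty. \]
Its elements are profiles of functions in $L^3_{\rm loc}((0,T)\times\R)$, by Lemma \ref{lem:distr}.

\begin{thm}[Blow-up stability]\label{thm:main}
Let $\cS$ be any self-similar solution, $\omega$ an admissible weight and $A>0$. There is $T=T(V,\omega,A)\in(0,1]$, equal to $1$ if $A$ is small, with the following property. For each perturbation with $\|z\|_\omega\le A$, there is a unique $w\in X_\omega(T)$, tending to $0$ for a.e.\ $\xi$ as $t\to0^+$, such that $S+z+w$ is the profile of a distributional solution of \eqref{mkdv} on $(0,T)\times\R$. If $w_1,w_2$ correspond to $z_1,z_2$, then
\begin{equation}\label{eq:main}
|w_1(t,\xi)-w_2(t,\xi)|\lesssim\omega(|\xi|+t^{-1/3})\,\log(2+t|\xi|^3)\,\|z_1-z_2\|_\omega.
\end{equation}
\end{thm}

Since $z=0$ gives $w=0$, estimate \eqref{eq:main} also bounds $w$ itself, and $\|w(t)\|_{L^\infty}\to0$. For $\omega=\jap r^{-\nu}$ it yields
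\begin{equation}\label{eq:power}
\|\jap\xi^\mu w(t)\|_{L^\infty}\lesssim t^{(\nu-\mu)/3}\|\jap\xi^\nu z\|_{L^\infty},\qquad0\le\mu<\nu<1/2.
\end{equation}
The next result shows that these bounds are optimal.

\begin{thm}[Optimality]\label{thm:sharp}
Assume $V\not\equiv0$.
\begin{enumerate}
\item[(a)] For each admissible $\omega$ there are a smooth perturbation $z$ with $\|z\|_\omega<\infty$, a sequence $N_j\to\infty$ and $c,C_0>0$ such that
\[ |w(t,\xi)|\ge c\,\omega(N_j)\log(2+tN_j^3) \]
for $\xi$ in a neighbourhood of $N_j$, whenever $t\le T$ and $tN_j^3\ge C_0$.
\item[(b)] For no $t\in(0,1]$ does an estimate $\|w(t)\|_{L^\infty}\le C\|z\|_{L^\infty}$ hold, even among arbitrarily small perturbations $z\in C_c^\infty$.
\end{enumerate}
\end{thm}

In particular the rate in \eqref{eq:power} cannot be improved, and $\jap\xi^\nu w(t)$ can be unbounded for every $t>0$. A logarithmic divergence at $\mu=\nu$ was anticipated in \cite[Remark 1.2]{CC24}.

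Our estimates also give local well-posedness at positive times. In \cite[Theorem 1.4]{CC24}, both $S$ and the data had to be small.

\begin{thm}[Positive times]\label{thm:lwp}
Let $\cS$ and $\omega$ be as in Theorem \ref{thm:main}, and let $t_0,A>0$. There is a compact neighbourhood $I$ of $t_0$ such that, for each perturbation with $\|v_0\|_\omega\le A$, there is a unique $v$ with $v(t_0)=v_0$ and $\sup_\xi\|v(\cdot,\xi)\|_I/\omega(|\xi|)<\infty$ for which $S+v$ is the profile of a distributional solution. The map $v_0\mapsto v$ is Lipschitz in these norms.
\end{thm}

\begin{nb}
We do not claim that the condition $M>8$ is optimal. The proof of Theorem \ref{thm:sharp}(b) shows that a bound $\|w(t)\|_{L^\infty}\lesssim\|z\|_\omega$ forces $\omega(r)\lesssim1/\log r$. The range $1\le M\le8$ remains open.
\end{nb}

\begin{nb}
The result of \cite{CC24} includes bounds on $\partial_\xi w$ and $\partial_tw$, which define its uniqueness class. We do not estimate these derivatives, as $z$ is merely measurable. Their role is played by the norm \eqref{eq:norm}.
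\end{nb}

Let us describe the proofs. From \cite{CC24} we borrow the splitting $S+z+w$, the dyadic decomposition in time, the treatment of $\cS^2$ as a single object, and the use of frequency-restricted estimates (see also \cite{COS}). We replace the infinite normal form reduction by a fixed point in the norm \eqref{eq:norm}. This is a localized endpoint version of the Fourier restriction norms of \cite{GV}; related $L^\infty_\xi$-based norms are used for KdV in \cite{CCR}.

The main difficulty is the linearized equation
\begin{equation}\label{eq:lin}
\partial_t\mathrm v+\partial_x^3\mathrm v=6\sigma\,\partial_x(\cS^2\mathrm v).
\end{equation}
It is scale invariant, so each dyadic time interval costs a fixed factor. Between times $s$ and $t$ this gives a growth $(t/s)^C$, which the subcriticality of $z$ absorbs only when $V$ is small. We show in three steps that the true growth is logarithmic.

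First, near a frequency $N$ with $tN^3\gg1$, the flow is close to an explicit Fourier multiplier. One of its factors solves the system found by Banica and Vega \cite{BV} for the cubic Schr\"odinger equation linearized at a Dirac mass. The other accounts for transport through the tail of $\cS^2$. This multiplier grows only logarithmically, so any polynomial growth must come from a self-similar solution of \eqref{eq:lin}.

Second, there is no such unstable mode. The recursion operator of \eqref{mkdv} (see \cite{Olver}) can be inverted explicitly on self-similar modes. It turns an unstable mode into modes with arbitrarily large growth rates, and an energy estimate excludes these.

Third, we insert the resulting bound $(t/s)^\e$ into the high-frequency approximation and obtain the sharp estimate.

Section \ref{sec:V} describes $\cS$ in frequency space, and Section \ref{sec:multi} contains the multilinear estimates. The linearized flow is studied in Section \ref{sec:lin}. Theorems \ref{thm:main} and \ref{thm:lwp} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

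\medskip
\textbf{Notation.} We set $\hat f(\xi)=\int e^{-ix\xi}f\,dx$ and $\jap x=(1+x^2)^{1/2}$. Implicit constants may depend on $V$, $\omega$, $A$ and the exponents involved. Functions of $\xi$ are Borel and defined for every $\xi\ne0$. All integral terms ignore null sets of frequencies, and uniqueness is understood up to such sets. A symbol of order $m$ is a smooth function with $|f^{(k)}(x)|\lesssim_k\jap x^{m-k}$ for all $k$.

\section{The self-similar solution in frequency space}\label{sec:V}

The asymptotics of Painlev\'e transcendents are classical, see \cite{FIKN}. We derive what we need directly from \eqref{eq:V}.

\begin{prop}\label{prop:V}
There are $b\ge0$ and $\theta\in\R$ such that the following holds with $a=\sqrt3\,\sigma b$.
\begin{enumerate}
\item[(i)] $|V|\lesssim\jap y^{-1/4}$ and $|V'|\lesssim\jap y^{1/4}$ on $\R$, and $y|V|+y^2|V'|\lesssim1$ for $y\ge1$.
\item[(ii)] $|S(t,\xi)|+t|\partial_tS(t,\xi)|\lesssim1$.
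\item[(iii)] $\widehat{V^2}(\eta)=e^{i\eta^3}K_1(\eta)+e^{i\eta^3/4}K_2(\eta)$, where $K_j(-\eta)=\overline{K_j(\eta)}$, $K_1$ is a symbol of order $-2$ vanishing on $[-1,1]$, $|K_2|+|\eta K_2'|\lesssim|\eta|^{-1/2}$, and
\[ K_2(\eta)=\begin{cases}b\sqrt{\pi/|\eta|}\,e^{i\frac\pi4\sgn\eta}+O(1),&\eta\to0,\\[2pt] b\sqrt{\pi/\eta}\,e^{i\pi/4}e^{2i\theta}(\eta/2)^{6ia}+O(\eta^{-2}),&\eta\to+\infty.\end{cases} \]
\item[(iv)] If $V\not\equiv0$ then $b>0$. If $\sigma=1$ then $|\beta|<1/2$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. Expansion as $y\to+\infty$.} If $f$ is bounded and $f''-\frac y3f=O(y^{-n})$ with $n\ge0$, the maximum principle gives $f=O(y^{-n-1})$. Hence $V=O(1/y)$. Applying this repeatedly to the difference between $V$ and the partial sums of the formal solution $\beta y^{-1}+c\,y^{-4}+\cdots$, we see that this series is asymptotic to $V$.

\emph{Step 2. Expansion as $y\to-\infty$.} Set $r=-y$, $s=2(r/3)^{3/2}$ and $V=r^{-1/4}X(s)$. Then
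\[ X''+X=-\beta r^{-3/4}+\frac{4\sigma}{\sqrt3\,s}X^3-\frac5{36s^2}X. \]
As $V$ is bounded, $X=O(s^{1/6})$. The energy
\[ X'^2+X^2+2\beta r^{-3/4}X-\frac{2\sigma}{\sqrt3\,s}X^4+\frac5{36s^2}X^2 \]
has derivative $O(s^{-4/3})$, and its last three terms are $O(s^{-1/3})$. So $X$ and $X'$ are bounded. Let $X_1=X+\beta r^{-3/4}$ and $Y=\frac12(X_1+iX_1')e^{is}$. Then $X_1=2\re(Ye^{-is})$ and
\[ Y'=\frac i2e^{is}\Big(\frac{4\sigma}{\sqrt3\,s}X_1^3+c_1s^{-3/2}X_1^2+c_2s^{-2}X_1+c_3s^{-5/2}\Big). \]

We now average. For a suitable polynomial $Q_k$, the substitution $Y\mapsto Y+s^{-k/2}e^{is}Q_k(Ye^{-is},\bar Ye^{is})$ removes the oscillating monomials of order $s^{-k/2}$. It preserves the form of the equation and otherwise changes only terms of order $s^{-k/2-1}$ and higher. The nonoscillating monomials are $|Y|^{2j}Y$, and there is none of order $s^{-3/2}$. After the steps $k=2,\dots,2n-1$, the new unknown satisfies
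\[ Y'=Y\Big(\frac{2\sqrt3\,\sigma i}s|Y|^2+\sum_{k=4}^{2n-1}s^{-k/2}q_k(|Y|^2)\Big)+O(s^{-n}) \]
with polynomials $q_k$. Thus $|Y|^2=b/2+O(1/s)$ for some $b\ge0$. Repeated integration from infinity expands $|Y|^2$ in powers of $s^{-1/2}$, after which the equation is linear in $Y$. Since $n$ is arbitrary,
\begin{equation}\label{eq:X}
X\sim2\re(Y_0s^{ia}e^{-is})-\beta r^{-3/4}+\sum_{k\ge2}s^{-k/2}\sum_jc_{jk}(s^{ia}e^{-is})^j,\qquad2|Y_0|^2=b,
\end{equation}
with finite inner sums. By \eqref{eq:V}, all derivatives of $V$ grow at most polynomially. By interpolation, the expansions at $\pm\infty$ may therefore be differentiated. This proves (i).

\emph{Step 3. Fourier transforms.} Let $f$ be a symbol of order $m$ supported in $r\ge1$, and let $j\ne0$. The phase $r\eta-js$ has a critical point only if $j\eta>0$, at $r=3\eta^2/j^2$. By stationary phase,
\[ \int e^{ir\eta-ijs}f(r)\,dr=e^{i\eta^3/j^2}g(\eta), \]
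where $g$ is a symbol of order $2m+\frac12$ which decays rapidly as $j\eta\to-\infty$. For $j>0$ and $\eta\to+\infty$, its leading term is $j^{-1}\sqrt{12\pi\eta}\,e^{-i\pi/4}f(3\eta^2/j^2)$, with relative error of order $\eta^{-3}$.

For $V$, the first term of \eqref{eq:X} contributes $e^{i\xi^3}$ times a symbol of order $0$. The other oscillating terms contribute $e^{i\xi^3/j^2}$ times symbols of order $-3$. The nonoscillating part is $\beta y/(1+y^2)$ plus a symbol of order $-7/4$. Its Fourier transform $g$ satisfies $|g|+|\xi g'|\lesssim\jap\xi^{-10}$ for $\xi\neq0$, and so does that of the remainder if enough terms are kept. Hence $S(1,\cdot)$ and $\xi\partial_\xi S(1,\cdot)$ are bounded. Since $S(t,\xi)=S(1,t^{1/3}\xi)$, this is (ii).

For $V^2=r^{-1/2}X^2$, the nonoscillating part is $br^{-1/2}$ (cut off to $r\ge1$) plus a symbol of order $-2$. It gives the behaviour at $\eta=0$ and decays rapidly in $\eta$. The term $2\re(Y_0^2r^{-1/2}s^{2ia}e^{-2is})$ gives the behaviour at $+\infty$. The product of the first two terms in \eqref{eq:X} has $j=\pm1$ and $m=-5/4$; cut off to $|\eta|\ge1$, it defines $K_1$. All other oscillating terms have $m\le-2$ and give symbols of order $-7/2$. Changing their phase to $\eta^3/4$ costs a factor $\eta^3$ in $\eta\partial_\eta$, so they may be included in $K_2$, together with the remainder. This proves (iii).

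\emph{Step 4. Proof of (iv).} The function $H=V'^2-\frac y3V^2+\frac23\beta V-\sigma V^4$ satisfies $H'=-V^2/3$. If $b=0$, it tends to $0$ at both ends, so $V\equiv0$. If $\sigma=1$, the functions $U_\pm=\frac y3+2V^2\pm2V'$ satisfy
\[ \big(U_\pm e^{\mp2\int V}\big)'=\tfrac13(1\mp2\beta)e^{\mp2\int V}. \]
They are negative near $-\infty$ and positive near $+\infty$, so $1\mp2\beta>0$.
\end{proof}

\section{Multilinear estimates}\label{sec:multi}

Write the profile of $u$ as $S+v$. Set $\Phi=\xi^3-\xi_1^3-\xi_2^3-\xi_3^3$, where $\xi=\xi_1+\xi_2+\xi_3$, and
\[ \Psi_1=-3\xi\eta(\xi-\eta),\qquad\Psi_2=-\tfrac34\eta(\eta-2\xi)^2. \]
Then $\Psi_j=\eta^3/j^2+(\xi-\eta)^3-\xi^3$. Define
\begin{align*}
\cL_{t_0}v(t,\xi)&=\frac{3\sigma i\xi}\pi\sum_{j=1}^2\int_\R\int_{t_0}^te^{it'\Psi_j}\,t'^{-1/3}K_j(t'^{1/3}\eta)\,v(t',\xi-\eta)\,dt'd\eta,\\
\mathcal N_{t_0}[f,g,h](t,\xi)&=\frac{\sigma i\xi}{2\pi^2}\iint_{\R^2}\int_{t_0}^te^{-it'\Phi}f(t',\xi_1)g(t',\xi_2)h(t',\xi_3)\,dt'd\xi_1d\xi_2,
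\end{align*}
and $\cQ_{t_0}[v]=3\mathcal N_{t_0}[v,v,S]+\mathcal N_{t_0}[v,v,v]$. The time integral is always taken first. The frequency integral will then converge absolutely. The integral form of \eqref{mkdv} is
\begin{equation}\label{eq:int}
v(t)=v(t_0)+\cL_{t_0}v(t)+\cQ_{t_0}[v](t).
\end{equation}
Both operators commute with the scaling $v\mapsto v(Lt,L^{-1/3}\xi)$.

\subsection{The norms in time}

The norms \eqref{eq:norm} are invariant under affine changes of time. Moreover $\|f\|_{I'}\lesssim\|f\|_I$ for $I'\subset I$. If $I$ is cut into a fixed number of equal pieces, the norm on $I$ is equivalent to the sum of the norms on the pieces. Let $\rho(\tau)=\jap\tau^{-1}\log^2(2+|\tau|)$.

\begin{lem}\label{lem:time}
\begin{enumerate}
\item[(i)] We have $\|1\|_I\lesssim1$ and
\[ \|\varphi f\|_{I,\gamma}\lesssim\Big(\sup_I|\varphi|+\int_I|\varphi'|\Big)\|f\|_{I,\gamma},\qquad\|f\|_{I,3/4}\lesssim\sup_I|f|^{1/4}\,\|f\|_I^{3/4}. \]
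\item[(ii)] For $J\subset I$, $\big|\int_Je^{it\tau}f_1f_2f_3\,dt\big|\lesssim|I|\rho(|I|\tau)\prod_j\|f_j\|_I$.
\item[(iii)] If $t_0\in I$ and $\big|\int_Je^{it\tau}F(t,\Xi)\,dt\big|\le\Gamma(\tau,\Xi)$ for all $J\subset I$, then
\[ \Big\|\int\!\!\int_{t_0}^tF(t',\Xi)\,dt'd\Xi\Big\|_I\lesssim\sup_\tau\int\Gamma(\tau,\Xi)\,d\Xi. \]
\end{enumerate}
\end{lem}

\begin{proof}
Take $|I|=1$. The first two bounds in (i) follow by integration by parts, and the third from $|\int_Je^{it\tau}f|\le\min(\sup|f|,\jap\tau^{-1}\|f\|_I)$. For (ii), the Fourier transform of $\one_Jf_j$ is bounded by $\jap\tau^{-1}\|f_j\|_I$, and the convolution of three copies of $\jap\tau^{-1}$ is $O(\rho)$. For (iii), the double integral $D(t)$ is continuous and bounded by $\int\Gamma(0,\Xi)\,d\Xi$. Integrating by parts for each fixed $\Xi$ gives $|\tau||\int_Je^{it\tau}D|\le\int(2\Gamma(0,\Xi)+\Gamma(\tau,\Xi))\,d\Xi$.
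\end{proof}

By (i) and Proposition \ref{prop:V}(ii), $\|S(\cdot,\xi)\|_I\lesssim1$ whenever $I\subset[r,2r]$.

\subsection{Frequency-restricted estimates}

We state them as bounds on the distribution of the phases.

\begin{lem}\label{lem:psi}
For $|\mu|\le1/2$, $j=1,2$ and any measurable $h\ge0$,
\[ |\xi|\int|\eta|^{-1/2}\Big|1-\frac\eta\xi\Big|^{-\mu}h(\Psi_j)\,d\eta\lesssim\sum_{c\in\{0,\frac34,\frac89\}}\int|\Psi+c\xi^3|^{-1/2}h(\Psi)\,d\Psi. \]
\end{lem}

\begin{proof}
By homogeneity take $\xi=1$. The density of the image measure is a sum of at most three values of $|\eta|^{-1/2}|1-\eta|^{-\mu}/|\Psi_j'(\eta)|$. The critical points of $\Psi_j$ are $1/2$ for $j=1$, and $2$ and $2/3$ for $j=2$. They are nondegenerate and different from $0$ and $1$. At these points and at $\eta=0,1$, the phase equals $0$, $-3/4$ or $-8/9$, and the singularity of the density is at worst an inverse square root. For large $\eta$ the density is $O(1/|\Psi_j'|)=O(|\Psi_j|^{-1/2})$.
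\end{proof}

\begin{lem}\label{lem:phi}
Let $G(x)=\max(|x|,1/|x|)$ and $0<\nu<1/2$. For $j=1,2,3$,
\[ \sup_\tau\ |\xi|\iint\rho(\tau-\Phi)\,G\Big(\frac{\xi_j}{1+|\xi|}\Big)^\nu d\xi_1d\xi_2\lesssim\min(1,|\xi|)^{1-2\nu}\log^4(2+|\xi|). \]
\end{lem}

\begin{proof}
By symmetry take $j=3$. For $\xi=1$, put $x=1-\xi_3$ and $d=\xi_1-\xi_2$, so that $\Phi=\frac34x((2-x)^2-d^2)$. The image of $G(\xi_3)^\nu d\xi_1d\xi_2$ under $\Phi$ has density
\[ D(\phi)=c\int_{\{P_\phi>0\}}\frac{G(1-x)^\nu}{\sqrt{P_\phi(x)}}\,dx,\qquad P_\phi(x)=x\big(x(2-x)^2-\tfrac43\phi\big). \]
The quartic $P_\phi$ has multiple roots only for $\phi=0$ (at $x=0,2$) and $\phi=8/9$ (at $x=2/3$). A simple root crossing $x=1$ is harmless because $\nu+\frac12<1$. Near $\phi=0$, each pair of close roots contributes $O(\log(1/|\phi|))$. Near $\phi=8/9$ and $x=2/3$, the quartic is positive only between two roots $x_1<x_2$, and $\int_{x_1}^{x_2}((x-x_1)(x_2-x))^{-1/2}dx=\pi$. For large $\phi$, the rescaling $x=|\phi|^{1/3}x'$ separates the roots. Altogether,
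\[ D(\phi)\lesssim D^*(\phi):=\jap\phi^{-(1-\nu)/3}\log(2+1/|\phi|). \]
By homogeneity and the rearrangement inequality,
\[ |\xi|\iint\rho(\tau-\Phi)G(\xi_3/\xi)^\nu d\xi_1d\xi_2=\int\rho(\tau-\Phi)D(\Phi/\xi^3)\,d\Phi\lesssim\int\rho(\Phi)D^*(\Phi/\xi^3)\,d\Phi. \]
For $|\xi|\ge1$ this is $O(\log^4(2+|\xi|))$. For $|\xi|\le1$ it is $O(|\xi|^{1-\nu})$, since $D^*(\phi)\lesssim|\phi|^{-(1-\nu)/3}$, and we conclude with $G(\xi_3)\le|\xi|^{-1}G(\xi_3/\xi)$.
\end{proof}

\subsection{Bounds on the Duhamel terms}

Set $\mu_0=1/2$ if $\sigma=-1$, and $\mu_0=\min(1/2,1-2|\beta|)$ if $\sigma=1$. By Proposition \ref{prop:V}(iv), $\mu_0>0$. A positive function $\alpha$ on $\R\setminus\{0\}$ is an \emph{envelope} if, for some $-\mu_0<\mu_-<0<\mu_+<1/2$ and $C>0$,
\[ \alpha(\xi')\le C\alpha(\xi)\max\big(|\xi'/\xi|^{-\mu_-},|\xi'/\xi|^{-\mu_+}\big)\quad\text{for all }\xi,\xi'. \]
Estimates involving envelopes depend only on the parameters $\mu_\pm,C$. Examples are $\omega(|\xi|)$, $\Omega$, and $|\xi|^{-\mu}$ for $-\mu_0<\mu<1/2$. If $\alpha$ is an envelope, so is $\alpha\,\ell(t,\cdot)$, uniformly in $t$. We write
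\[ \|v\|_{\alpha;I}=\sup_\xi\|v(\cdot,\xi)\|_I/\alpha(\xi). \]

\begin{prop}\label{prop:L}
Let $\alpha$ be an envelope and $t_0\in I\subset[r,2r]$. Then
\begin{equation}\label{eq:L}
\|\cL_{t_0}v\|_{\alpha;I}\lesssim(|I|/r)^{1/2}\|v\|_{\alpha;I}.
\end{equation}
If $I=[r,2r]$ and $r|\xi|^3\le1$, then also
\begin{equation}\label{eq:Llow}
\|\cL_{t_0}v(\cdot,\xi)\|_I\lesssim r^{1/3}|\xi|\,\alpha(r^{-1/3})\|v\|_{\alpha;I}.
\end{equation}
\end{prop}

\begin{proof}
Take $r=1$ and $\|v\|_{\alpha;I}=1$. By Lemma \ref{lem:time}(i),(iii) and Proposition \ref{prop:V}(iii),
\[ \|\cL_{t_0}v(\cdot,\xi)\|_I\lesssim\sup_\tau\sum_j|\xi|\int k_j(\eta)\,\alpha(\xi-\eta)\frac{|I|}{\jap{|I|(\tau+\Psi_j)}}\,d\eta, \]
with $k_1=\jap\eta^{-2}\lesssim k_2=|\eta|^{-1/2}$. Lemma \ref{lem:psi} gives \eqref{eq:L}. Now let $|\xi|\le1$. The integral over $|\eta|\le4$ is $O(\alpha(1))$ because $\mu_+<1/2$. For $|\eta|\ge4$ we have $\alpha(\xi-\eta)\lesssim\alpha(1)|\eta|^{1/2}$, so the term $j=1$ is $O(\alpha(1))$. For $j=2$ we change variables, using $|\partial_\eta\Psi_2|\simeq|\Psi_2|^{2/3}$, and obtain $\alpha(1)\int\jap{\tau+\Psi}^{-1}|\Psi|^{-2/3}d\Psi\lesssim\alpha(1)$.
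\end{proof}

\begin{prop}\label{prop:Q}
There is $\delta\in(0,1)$ with the following property. Let $t_0\in I\subset[r,2r]$, $|I|\le1$ and $\xi_*=|\xi|+|I|^{-1/3}$. If $\|v\|_{\Omega;I},\|v'\|_{\Omega;I}\le A'$, then, with a constant independent of $A'$,
\begin{multline*}
\|(\cQ_{t_0}[v]-\cQ_{t_0}[v'])(\cdot,\xi)\|_I\\\lesssim A'(1+A')\|v-v'\|_{\Omega;I}\,\min(1,|I|^{1/3}|\xi|)^\delta\,\omega(\xi_*)\log^{6-M}(2+\xi_*).
\end{multline*}
\end{prop}

\begin{proof}
The difference is a sum of terms $\mathcal N_{t_0}[v-v',g,h]$ with $\|g(\cdot,\xi_2)\|_I\lesssim A'\log^{1-M}(2+|\xi_2|)$ and $\|h(\cdot,\xi_3)\|_I\lesssim1+A'$. Fix $\e>0$ with $\nu+\e<1/2$. By \eqref{eq:omega},
\begin{align*}
\Omega(\xi_1)\log^{1-M}(2+|\xi_2|)&\lesssim\omega(\xi_*)\log^{2-M}(2+\xi_*)\,G(\xi_1/\xi_*)^\nu G(\xi_2/\xi_*)^\e\\
&\le\omega(\xi_*)\log^{2-M}(2+\xi_*)\big(G(\xi_1/\xi_*)^{\nu+\e}+G(\xi_2/\xi_*)^{\nu+\e}\big).
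\end{align*}
Apply Lemma \ref{lem:time}(ii),(iii), multiply all frequencies by $|I|^{1/3}$, and use Lemma \ref{lem:phi}. This gives the claim with $\delta=1-2(\nu+\e)$.
\end{proof}

\begin{cor}\label{cor:short}
Let $\alpha$ be $\omega(|\xi|)$ or $\Omega$, and let $I$ be as above. On the ball $\|v\|_{\alpha;I}\le A'$, the map $v\mapsto\cL_{t_0}v+\cQ_{t_0}[v]$ has Lipschitz constant
\[ O\big((|I|/r)^{1/2}+A'(1+A')\log^{6-M}(2+|I|^{-1/3})\big). \]
\end{cor}

Finally we relate \eqref{eq:int} to the differential equation.

\begin{lem}\label{lem:distr}
Let $I\subset(0,\infty)$ be a compact interval and $\|v\|_{\Omega;I}<\infty$. Then $v$ is the profile of a function $\mathrm v\in L^3_{\rm loc}(I\times\R)$. Moreover $\cS+\mathrm v$ is a distributional solution of \eqref{mkdv} if and only if \eqref{eq:int} holds on $I$ for a.e.\ $\xi$. Likewise, if $\|v\|_{\alpha;I}<\infty$ for some envelope and $v=v(t_0)+\cL_{t_0}v$, then $\mathrm v$ solves \eqref{eq:lin} in distributions.
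\end{lem}

\begin{proof}
The space-time Fourier transform of $\one_I\mathrm v$ is $O(\Omega(\xi)\jap{\tau-\xi^3}^{-1})$. Let $\psi(x)$ be a Schwartz function with $\hat\psi$ supported in $[-1,1]$. Convolving in $\xi$, the Fourier transform of $\one_I\psi\mathrm v$ is
\[ O\Big(\frac{\log^{2-M}(2+|\xi|)}{\jap\xi^2+|\tau-\xi^3|}\Big), \]
which belongs to $L^{3/2}(\R^2)$. By Hausdorff--Young, $\mathrm v\in L^3_{\rm loc}$. In the same way, the functions $\mathrm v_n$ with profiles $v_n=v\one_{|\xi|\le n}$ converge to $\mathrm v$ in $L^3_{\rm loc}$.

For $v_n$ all convolutions converge absolutely. Hence $\cL_{t_0}v_n+\cQ_{t_0}[v_n]$ is the profile of a solution of
\[ (\partial_t+\partial_x^3)\mathrm d_n=2\sigma\partial_x\big((\cS+\mathrm v_n)^3-\cS^3\big). \]
By the majorants used in Propositions \ref{prop:L} and \ref{prop:Q}, these profiles converge boundedly to $\cL_{t_0}v+\cQ_{t_0}[v]$. So the same identity holds for $\mathrm v$ and the limit $\mathrm d$. Thus $\cS+\mathrm v$ is a solution if and only if $\mathrm v-\mathrm d$ solves the Airy equation, that is, has a constant profile. The linear case is the same, and needs only convergence of $\mathrm v_n$ as distributions, since $\cS$ is smooth.
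\end{proof}

\section{The linearized flow}\label{sec:lin}

Cut $[r,2r]$ into a fixed number of pieces on which \eqref{eq:L} is a contraction. For every envelope $\alpha$ and every $\mathcal F$, the equation $v=\mathcal F+\cL_rv$ then has a unique solution with
\begin{equation}\label{eq:local}
\|v\|_{\alpha;[r,2r]}\lesssim\|\mathcal F\|_{\alpha;[r,2r]}.
\end{equation}
Taking $\mathcal F$ constant in time and iterating, we obtain the propagator $P(t,s)$, $0<s\le t$, of \eqref{eq:lin} acting on profiles. The goal of this section is the following estimate.

\begin{thm}\label{thm:lin}
Let $\alpha$ be an envelope and $|f|\le\alpha$. Then $P(t,0)f=\lim_{s\to0}P(t,s)f$ exists, locally uniformly in $\xi\ne0$, and
\[ |P(t,s)f(\xi)|\lesssim\ell(t,\xi)\,\ell(s,\xi)\,\alpha(\xi),\qquad0\le s\le t. \]
\end{thm}

\subsection{A parametrix at high frequency}

For a matrix function $m(y)=m_\infty+\int k(\zeta)e^{iy\zeta}d\zeta$, set
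\[ m(D)F=m_\infty F+k*F,\qquad\|m\|_\cA=|m_\infty|+\int\jap\zeta^{1/6}|k(\zeta)|\,d\zeta. \]
Then $m(D)e^{-iy\zeta}=m(y)e^{-iy\zeta}$, and $\cA$ is an algebra. Fix a smooth even function $\varphi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Below, $Y$ runs over $1,2,4,\dots$. Let $O_1=[-2,2]$, and $O_Y=\{Y/2\le|y|\le2Y\}$ for $Y\ge2$.

\begin{lem}\label{lem:block}
Let $m$ be locally absolutely continuous, with the same limit $m_\infty$ at $\pm\infty$. Let $o_Y$ be the diameter of $m(O_Y)$, and $d_Y=o_Y+\|Ym'(Y\cdot)\|_{L^{3/2}(O_Y/Y)}$. Then
\[ \|m\|_\cA\lesssim|m_\infty|+\sum_Yo_Y^{1/6}d_Y^{5/6}. \]
\end{lem}

\begin{proof}
Let $\chi_1=\varphi$ and $\chi_Y=\varphi(\cdot/Y)-\varphi(2\cdot/Y)$. Summation by parts gives
\[ m=m_\infty+\sum_Y\Big(\chi_Y\,(m-m(Y))+(m(Y)-m(2Y))\varphi(\cdot/Y)\Big). \]
Each summand is $h(\cdot/Y)$ with $\|h\|_{L^{3/2}}\lesssim o_Y$ and $\|h'\|_{L^{3/2}}\lesssim d_Y$. By the H\"older and Hausdorff--Young inequalities, $\|h(\cdot/Y)\|_\cA\le\|h\|_\cA\lesssim\Lambda^{5/6}o_Y+\Lambda^{-1/6}d_Y$ for every $\Lambda\ge1$. Take $\Lambda=d_Y/o_Y$.
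\end{proof}

The parametrix has two factors. Let $\Sigma=\diag(1,-1)$ and $\mathsf J=\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$, so that $\mathsf J^2=0$. Let $U$ be the solution of
\begin{equation}\label{eq:U}
-\lambda U'=ia\begin{pmatrix}1&e^{i\lambda}\\-e^{-i\lambda}&-1\end{pmatrix}U,\qquad U(\lambda)=(\Id+O(1/\lambda))\lambda^{-ia\Sigma}\quad\text{as }\lambda\to+\infty.
\end{equation}
It exists because, after conjugation by $\lambda^{ia\Sigma}$, one integration by parts makes the coefficients $O(\lambda^{-2})$. The origin is a regular singular point with nilpotent residue. Therefore
\begin{equation}\label{eq:U0}
U(\lambda)=U_0(\lambda)(\Id-ia\mathsf J\log\lambda)\,\mathsf C,
\end{equation}
where $U_0$ is analytic and invertible, $U_0(0)=\Id$, and $\mathsf C$ is a constant invertible matrix. In particular $|U|\lesssim\log(2+1/\lambda)$ and $|\lambda U'|\lesssim1$. Since $\det U=1$, the same bounds hold for $U^{-1}$.

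For the second factor, let $p(x)=(1-x)^{-1/2}$ for $x<1$ and $p(x)=0$ otherwise. Set
\[ \varpi(x)=\Big|\frac{1+\sqrt{1-x}}2\Big|^{4ia},\qquad\Pi(x)=\diag\big(\varpi(x),\overline{\varpi(-x)}\big), \]
so that $\varpi(x)=(x/4)^{2ia}$ for $x\ge1$. Then
\[ |\varpi|=\varpi(0)=1,\qquad-x\varpi'=2ia(p-1)\varpi,\qquad\varpi(x)=|x/4|^{2ia}+O(|x|^{-1/2}). \]
Note that $x\Pi'(x)$ is bounded in $L^{3/2}(dx/|x|)$ on dyadic shells, uniformly.

Given a frequency $N>0$, put $E(t)=e^{i\theta}(tN^3)^{ia}$, $\mathbf E=\diag(E,\bar E)$, and
\[ Z(t,y)=\mathbf E(t)\,\Pi\Big(\frac y{3tN^2}\Big)U\Big(\frac{y^2}{6tN}\Big),\qquad R(t,s;y)=Z(t,y)Z(s,y)^{-1}. \]
For large $y$, the powers of $t$, $N$ and $|y|$ in the three factors of $Z$ cancel. With $Z_\infty=\diag(e^{i\theta}24^{-ia},e^{-i\theta}24^{ia})$, we find
\begin{equation}\label{eq:Zinf}
|Z(t,y)-Z_\infty|\lesssim(tN^2/|y|)^{1/2}\quad\text{if }|y|\gtrsim tN^2,\ tN^3\ge1.
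\end{equation}

\begin{lem}\label{lem:R}
For $t\ge s\ge N^{-3}$,
\[ \|R(t,s;\sqrt{sN}\,\cdot)\|_\cA\lesssim\Lambda(t,s):=\min\big(\log^2(2+t/s),\ \ell(t,N)\ell(s,N)\big). \]
\end{lem}

\begin{proof}
Let $L=t/s$, $l=\log(2+L)$ and $\kappa=(sN^3)^{1/2}\ge1$. Replace $y$ by $\sqrt{sN}y$. The arguments of $\Pi$ and $U$ become $y/3\kappa$ and $y^2/6$ at time $s$, and $y/3L\kappa$ and $y^2/6L$ at time $t$. By \eqref{eq:U0},
\[ U(y^2/6L)U(y^2/6)^{-1}=U_0(y^2/6L)(\Id+ia\mathsf J\log L)U_0(y^2/6)^{-1}. \]
So $R$ is $O(l)$ in $C^1(O_1)$. For $Y\ge2$, the bounds on $U$ and $\Pi$ give $d_Y\lesssim l$. If $\sqrt L\le Y\le\kappa$, then $R=L^{2ia\Sigma}+O(L/Y^2+Y/\kappa)$ on $O_Y$. If $Y\ge L\kappa$, then $R=\Id+O((L\kappa/Y)^{1/2})$ by \eqref{eq:Zinf}. Only $O(l)$ values of $Y$ remain, so Lemma \ref{lem:block} gives the bound $l^2$.

For the other bound, write
\[ R=\varphi R+\big[(1-\varphi)Z(t)\big]\big[(1-\varphi(2\cdot))Z(s)^{-1}\big]. \]
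The first term has norm $O(l)$. For $(1-\varphi)Z(t)$ we have $d_Y\lesssim l$ if $Y\le4$, and we claim that $d_Y\lesssim1$ if $Y\ge8$. This is clear where $\lambda=y^2/6L\gtrsim1$. Where $\lambda\le1$, the argument $x$ of $\Pi$ satisfies $|x|\le\sqrt\lambda$, so that $|x||U(\lambda)|\lesssim1$. The claim then follows from $|\lambda U'|\lesssim1$ and the evenness of $U$ in $y$. By \eqref{eq:Zinf}, $o_Y\lesssim(L\kappa/Y)^{1/2}$ for $Y\ge L\kappa$. Hence this factor has norm $O(\log(2+L\kappa))=O(\ell(t,N))$. The same argument with $L=1$ bounds the last factor by $O(\ell(s,N))$.
\end{proof}

To a profile $v$ we associate the vector
\[ F(t,\zeta)=\one_{|\zeta|\le N/2}\,\big(v(t,N+\zeta),\,v(t,-N-\zeta)\big). \]

\begin{prop}\label{prop:param}
Let $t\ge s\ge N^{-3}$, $s_k=\min(2^ks,t)$ and $v=P(\cdot,s)f$. Suppose that $|v(s_k)|\le\alpha_k$, where the envelopes $\alpha_k$ have the same parameters. Then
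\[ \big|F(t,0)-[R(t,s;D)F(s)](0)\big|\lesssim\sum_{s_k<t}\Lambda(t,s_{k+1})(s_kN^3)^{-1/48}\alpha_k(N). \]
\end{prop}

\begin{proof}
We have
\[ F(t)-R(t,s;D)F(s)=\sum_kR(t,s_{k+1};D)\big[F(s_{k+1})-R(s_{k+1},s_k;D)F(s_k)\big]. \]
By Lemma \ref{lem:R} and scaling, it suffices to prove that, for $s=1$, $t\in I=[1,2]$ and $\alpha_0(N)=1$,
\begin{equation}\label{eq:step}
|F(t,\zeta)-[R(t,1;D)F(1)](\zeta)|\lesssim N^{-1/16}\jap{\sqrt N\zeta}^{1/6}.
\end{equation}
By \eqref{eq:local}, $\|v\|_{\alpha_0;I}\lesssim1$. Both terms on the left are thus bounded, and we may assume that $N$ is large.

\emph{Step 1. The model equation.} Define
\begin{multline*}
(\cM F)_1(t,\zeta)=\frac{3\sigma ibN}{\sqrt\pi}\int_\R\int_1^t\Big[e^{-3it'N^2\eta}\frac{e^{i\frac\pi4\sgn\eta}}{\sqrt{t'|\eta|}}F_1(t',\zeta-\eta)\\
+e^{-\frac32it'N\eta^2}\frac{e^{i\pi/4}E(t')^2}{\sqrt{2t'N}}F_2(t',\zeta+\eta)\Big]dt'd\eta,
\end{multline*}
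and let $(\cM F)_2$ be the conjugate of $(\cM(\bar F_2,\bar F_1))_1$. In both terms, the image of the modulus of the kernel under the phase $\Psi$ is $O(|\Psi|^{-1/2})d\Psi$, and $\jap{\sqrt N\eta}\lesssim\jap\Psi$. For $I'\subset I$,
\[ \sup_\tau\int|I'|\jap{|I'|(\tau+\Psi)}^{-3/4}|\Psi|^{-1/2}\jap\Psi^{1/6}d\Psi\lesssim|I'|^{1/3}. \]
By Lemma \ref{lem:time}, as for \eqref{eq:local}, $\cM$ and $(\Id-\cM)^{-1}$ are bounded, uniformly in $N$, in each of the norms
\[ \sup_\zeta\|F(\cdot,\zeta)\|_I\quad\text{and}\quad\sup_\zeta\jap{\sqrt N\zeta}^{-1/6}\|F(\cdot,\zeta)\|_{I,3/4}. \]

\emph{Step 2. Comparison with the model.} Let $\mathcal E=F-F(1)-\cM F$. Then $\|\mathcal E(\cdot,\zeta)\|_I\lesssim1$ for all $\zeta$. We claim that $\sup_I|\mathcal E(\cdot,\zeta)|\lesssim N^{-1/4}$ for $|\zeta|\le1$. Since $\cL$ commutes with $v\mapsto\overline{v(t,-\xi)}$, it is enough to treat the first component. Let $\xi=N+\zeta$.

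By Lemma \ref{lem:psi} and Step 1, any region where the phase is $\gtrsim N^{1/2}$ contributes $O(N^{-1/4})$ to $\cL_1v$ or to $\cM F$. For $K_1$, this leaves only $|\xi-\eta|\le1$, which contributes
\[ O\Big(N^{-1}\int_{|\xi'|\le1}\alpha_0(\xi')\,d\xi'\Big)=O(N^{-1/2}). \]
For $K_2$, it leaves $|\eta|\le N^{-3/2}$ and $|\eta-2\xi|\le N^{-1/4}$. We match these with the regions $|\eta|\le N^{-3/2}$ and $|\eta|\le N^{-1/4}$ in the two terms of $\cM$. On them the kernels have mass $O(N^{1/4})$, and the phases differ by $O(N^{-1/2})$. By Proposition \ref{prop:V}(iii), the amplitudes have relative difference $O(N^{-3/4})$. The claim follows.

By Lemma \ref{lem:time}(i), $\|\mathcal E(\cdot,\zeta)\|_{I,3/4}\lesssim N^{-1/16}$ for $|\zeta|\le1$. For $|\zeta|\ge1$ we have $\jap{\sqrt N\zeta}^{1/6}\ge N^{1/12}$. So this norm is always bounded by the right side of \eqref{eq:step}. If $F^\flat$ solves $F^\flat=F(1)+\cM F^\flat$, then $F-F^\flat=(\Id-\cM)^{-1}\mathcal E$, and Step 1 gives the same bound for $|F-F^\flat|$.

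\emph{Step 3. Solving the model.} Write $x=y/3tN^2$ and $\lambda=y^2/6tN$. We use
\[ \int e^{i\eta(y-3tN^2)}\sqrt{\frac\pi{|\eta|}}e^{i\frac\pi4\sgn\eta}d\eta=\frac{2\pi p(x)}{\sqrt{3t}\,N},\qquad\int e^{-\frac32itN\eta^2-iy\eta}d\eta=\sqrt{\frac{2\pi}{3tN}}e^{-i\pi/4}e^{i\lambda}. \]
They show that a plane wave $c(t)e^{-iy\zeta}$ solves the model equation when
\[ t\partial_tc=ia\begin{pmatrix}2p(x)&E^2e^{i\lambda}\\-\bar E^2e^{-i\lambda}&-2p(-x)\end{pmatrix}c. \]
Let $Q(t;y)$ be the propagator of this system from time $1$. Setting $c=\mathbf E\,\Pi(x)\tilde c$, we obtain
\[ t\partial_t\tilde c=ia\begin{pmatrix}1&\bar\vartheta e^{i\lambda}\\-\vartheta e^{-i\lambda}&-1\end{pmatrix}\tilde c,\qquad\vartheta=\varpi(x)\varpi(-x). \]
Call $\tilde Q$ the propagator of this last system, and $\tilde R$ the one obtained with $\vartheta=1$. By \eqref{eq:U}, $\tilde R$ is related to $R$ as $\tilde Q$ is to $Q$.

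On $I$, the functions $\tilde Q$, $\tilde R$ and $\vartheta$ have bounded variation in time, uniformly in $y$ and $N$. Moreover $|\vartheta-1|\lesssim|x|$, and $\int_I|y\partial_y\vartheta|\,dt\lesssim\min(1,|y|/N^2)$. Write Duhamel's formula for $\tilde Q-\tilde R$, for $y\partial_y\tilde Q$ and for $y\partial_y\tilde R$. Estimate each either directly, or after one integration by parts in time based on $y\partial_ye^{i\lambda}=2i\lambda e^{i\lambda}=-2t\partial_te^{i\lambda}$. This gives
\[ |\tilde Q-\tilde R|\lesssim\min\Big(\frac{|y|}{N^2},\frac N{y^2}\Big),\qquad|y\partial_y\tilde Q|+|y\partial_y\tilde R|\lesssim\min\Big(1,\frac{|y|}{\sqrt N}\Big). \]
Thus $m=(Q-R)(\sqrt N\,\cdot)$ has $o_Y\lesssim N^{-1/2}Y^{-1}$ and $d_Y\lesssim1$. By Lemma \ref{lem:block}, $\|m\|_\cA\lesssim N^{-1/12}$.

It remains to check that $F^\flat(t)=Q(t;D)F(1)$. This holds when the datum is a trigonometric polynomial. After subtracting the datum, both sides are continuous under bounded a.e.\ convergence of the datum; for the left side, apply dominated convergence to each term of the Neumann series. So the identity holds for all bounded data, and \eqref{eq:step} follows.
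\end{proof}

\subsection{Absence of unstable modes}

The function $t^{(q-1)/3}W(t^{-1/3}x)$ solves \eqref{eq:lin} if and only if
\begin{equation}\label{eq:W}
W'''-\tfrac13(yW)'+\tfrac q3W=6\sigma(V^2W)'.
\end{equation}

\begin{prop}\label{prop:modes}
Let $-\mu_0<\mu<1/2$ and $\re q>\mu$. If $W$ solves \eqref{eq:W} and $|\hat W(\xi)|\lesssim|\xi|^{-\mu}$, then $W=0$.
\end{prop}

\begin{proof}
\emph{Step 1. Passing to a primitive.} The function $W$ is smooth. Let $f$ be a primitive, chosen with $\hat f=\hat W/i\xi$ if $\mu<0$. Splitting $\hat W$ at $|\xi|=1/R$ gives $\|f\|_{L^2(-R,R)}\lesssim R^{\mu+1/2}\log R$ for $R\ge2$. By \eqref{eq:W}, the left side of
\begin{equation}\label{eq:f}
f'''-\big(\tfrac y3+6\sigma V^2\big)f'+\tfrac q3f=0
\end{equation}
is constant. If $\mu\ge0$, then $q\ne0$ and we absorb the constant into $f$. If $\mu<0$, testing against $R^{-1}\psi(y/R)$ with $\psi\in C_c^\infty(0,\infty)$ shows that the constant is $O(R^\mu\log R)$, hence zero. So \eqref{eq:f} holds and, for some $\e>0$,
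\begin{equation}\label{eq:growth}
\|f\|_{L^2(-R,R)}=O(R^{\re q+1/2-2\e}).
\end{equation}
On subintervals of $(-R,R)$ of length $R^{-1/2}$, equation \eqref{eq:f} rescales to an equation with bounded coefficients. Therefore
\begin{equation}\label{eq:interior}
R^{-1/2}\|f'\|_{L^2(-R,R)}+R^{-1}\|f''\|_{L^2(-R,R)}\lesssim_q\|f\|_{L^2(-2R,2R)}.
\end{equation}

\emph{Step 2. Raising $q$ to $q+2$.} Set
\[ \mathsf A=(y+6\sigma V^2)f-3f'',\qquad\mathsf B=3(V'f-Vf'). \]
Equations \eqref{eq:V} and \eqref{eq:f} give $\mathsf A'=(q+1)f+4\sigma V\mathsf B$ and $\mathsf B'=V\mathsf A-\beta f$. Since $\re q>-\mu_0$, the number $\Delta=(q+1)^2-4\sigma\beta^2$ is nonzero. Define
\[ g_1=\frac{(q+1)\mathsf A+4\sigma\beta\mathsf B}\Delta,\qquad m=\frac{(q+1)\mathsf B+\beta\mathsf A}\Delta,\qquad g=\frac{(y+6\sigma V^2)g_1-12\sigma V'm-3f'}{q+2}. \]
Then
\[ g_1'=f+4\sigma Vm,\qquad m'=Vg_1,\qquad\mathsf A+4\sigma\beta m=(q+1)g_1. \]
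Using these identities and \eqref{eq:V}, we get $(q+2)g'=g_1+\mathsf A+4\sigma\beta m$, that is, $g'=g_1$. Consequently
\[ g'''=f'+4\sigma V'm+4\sigma V^2g'=\big(\tfrac y3+6\sigma V^2\big)g'-\tfrac{q+2}3g. \]
So $g$ solves \eqref{eq:f} with $q+2$ in place of $q$. The relation $f=g''-4\sigma Vm$, $m'=Vg'$ is the recursion operator of \eqref{mkdv}, written for primitives.

By \eqref{eq:interior} and Proposition \ref{prop:V}(i), $\|g\|_{L^2(-R,R)}\lesssim_qR^2\|f\|_{L^2(-2R,2R)}$. Hence $g$ satisfies \eqref{eq:growth} for $q+2$, with the same $\e$. If $g=0$, then $m$ is constant and $f$ is a multiple of $V$. As $V$ solves \eqref{eq:f} with $q=-1$, this forces $f=0$. By iteration, it suffices to prove that \eqref{eq:f} and \eqref{eq:growth} imply $f=0$ when $\re q$ is large, depending on $V$ and $\e$.

\emph{Step 3. An energy estimate.} For $y\to+\infty$, in the variable $s=2(y/3)^{3/2}$, equation \eqref{eq:f} reads
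\[ f_{sss}+s^{-1}f_{ss}-(1+O(s^{-2}))f_s+\tfrac{2q}{3s}f=0. \]
The limiting characteristic roots $0,\pm1$ are real and distinct. By Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL}, there is a basis of solutions which behave as $y^q$ and $y^{-3/4-q/2}e^{\pm s}$. Only the decaying one is compatible with \eqref{eq:growth}. So $f,f',f''$ decay faster than any exponential of $y$.

Let $n=\re q+\frac12-\e$. Put $h=n/(n-y)$ for $y\le0$ and $h=1$ for $y\ge0$. Define $\Theta$ by $\Theta'=2h\Theta$, $\Theta(0)=1$, so that $\Theta=(1-y/n)^{-2n}$ for $y\le0$. Multiply \eqref{eq:f} by $\Theta\bar f$, integrate and take real parts:
\[ \frac32\int\Theta'|f'|^2+\int\Big(\frac{\re q}3\Theta+\frac16(y\Theta)'\Big)|f|^2=\re\int(6\sigma V^2\Theta-\Theta'')\bar ff'. \]
By \eqref{eq:growth} and \eqref{eq:interior}, the integrals converge, and the boundary terms at $-\infty$ vanish along a sequence. Since $yh\ge nh-n$, the left side is at least
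\[ \int\Theta\Big(3h|f'|^2+\tfrac13(\e+nh)|f|^2\Big). \]
We have $|\Theta''|\le6h^2\Theta$ and $V^4/h\lesssim1/(h\jap y)\lesssim1/n+h$. By Cauchy--Schwarz, the right side is at most
\[ \int\Theta\Big(3h|f'|^2+C(1/n+h)|f|^2\Big), \]
where $C$ depends only on $V$. For $n$ large, this forces $f=0$.
\end{proof}

\subsection{Growth of the propagator}

Let $B_\mu$ be the complex Banach space with norm $\|f\|_{B_\mu}=\sup_\xi|\xi|^\mu|f(\xi)|$.

\begin{prop}\label{prop:growth}
For $-\mu_0<\mu<1/2$ and $\e>0$, we have $\|P(t,s)\|_{B_\mu\to B_\mu}\lesssim_\e(t/s)^\e$. Moreover, $P(t,s)f-f$ is continuous in $\xi\ne0$.
\end{prop}

\begin{proof}
For $L>1$, define $\cT f(\xi)=L^{-\mu/3}(P(L,1)f)(L^{-1/3}\xi)$. By scaling, $\cT^n$ is $P(L^n,1)$ followed by an isometry of $B_\mu$. By \eqref{eq:local}, it suffices to find $L$ such that $\cT$ has spectral radius at most $L^{\e/2}$.

\emph{Step 1. The essential spectrum.} Let $\|f\|_{B_\mu}\le1$ and $v=P(\cdot,1)f$. By \eqref{eq:local}, Lemma \ref{lem:R} and Proposition \ref{prop:param}, for $|\xi|\ge N_0\ge1$,
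\[ |\xi|^\mu|v(L,\xi)|\le C\log^2(2+L)+C_LN_0^{-1/16}. \]
Choose $L$ and then $N_0$ so that the right side is at most $L^{\e/2}$.

The map $f\mapsto\one_{|\xi|\le N_0}(v(L)-f)=\one_{|\xi|\le N_0}\cL_1v(L)$ is compact on $B_\mu$. Indeed, by \eqref{eq:Llow}, $|\xi|^\mu|\cL_1v(L,\xi)|\lesssim_L|\xi|^{1+\mu}$ is uniformly small near $0$. Now let $\xi$ stay in a compact subset of $\R\setminus\{0\}$. Then $|\Psi_j|\gtrsim\eta^2$ for large $\eta$, so large input frequencies $\xi'=\xi-\eta$ give a uniformly small contribution. For bounded $\xi'$, the kernel multiplied by $|\xi'|^{-\mu}$ is a continuous function of $\xi$ with values in $L^1(dt'd\xi')$. The Arzel\`a--Ascoli theorem gives compactness. This argument also proves the continuity statement.

Thus $\cT$ is the sum of a compact operator and an operator of norm at most $L^{\e/2}$. By the Fredholm alternative, any $\lambda$ in its spectrum with $|\lambda|>L^{\e/2}$ is an eigenvalue.

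\emph{Step 2. Eigenvalues.} Suppose that $\cT f=\lambda f$ with $|\lambda|>1$. Write $\lambda=L^{(q-\mu)/3}$, so that $\re q>\mu$. Then $v=P(\cdot,1)f$ satisfies $v(Lt,L^{-1/3}\xi)=L^{q/3}v(t,\xi)$. In physical variables,
\[ \mathrm v(t,x)=t^{(q-1)/3}W(\log t,t^{-1/3}x), \]
where $W$ is periodic in its first variable and $|\hat W|\lesssim|\xi|^{-\mu}$. By Lemma \ref{lem:distr}, its $k$-th Fourier coefficient in $\log t$ solves \eqref{eq:W} with $q+6\pi ik/\log L$ in place of $q$. All these coefficients vanish by Proposition \ref{prop:modes}. So $v=0$ a.e., whence $\cL_1v=0$ and $P(L,1)f=f$. Then $|\lambda|\|f\|_{B_\mu}=\|f\|_{B_\mu}$, and $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
To estimate $P(t,s)f$ at $\xi$, split $f$ into its parts on $|\xi'|\le|\xi|$ and on $|\xi'|>|\xi|$. They lie in $B_{\mu_+}$ and $B_{\mu_-}$, with norms $O(\alpha(\xi)|\xi|^{\mu_\pm})$. So we may assume that $\alpha=|\xi|^{-\mu}$.

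Fix $0<\e\le1/32$ with $\mu-\e>-\mu_0$, and let $s>0$. On each interval $[r,2r]$ with $r=2^ks$, the function $d=P(\cdot,s)f-f$ solves $d=d(r)+\cL_rf+\cL_rd$. By Proposition \ref{prop:L},
\[ \|\cL_rf(\cdot,\xi)\|_{[r,2r]}\lesssim|\xi|^{-\mu}\min(1,r^{1/3}|\xi|)^{1+\mu}\le r^{\e/3}|\xi|^{\e-\mu}. \]
Using \eqref{eq:local} and Proposition \ref{prop:growth} in $B_{\mu-\e}$, and summing over dyadic $r$, we get
\begin{equation}\label{eq:rough}
\|P(t,s)f-f\|_{B_{\mu-\e}}\lesssim\sum_{r\le t}(t/r)^{\e/6}r^{\e/3}\lesssim t^{\e/3}.
\end{equation}
For $s'<s$, the difference $P(t,s')f-P(t,s)f=P(t,s)(P(s,s')f-f)$ thus has norm $O(t^{\e/6}s^{\e/6})$ in $B_{\mu-\e}$. So $P(t,0)f$ exists, it equals $P(t,s)P(s,0)f$, and \eqref{eq:rough} holds for $s=0$ as well.

Let $N=|\xi|$. If $tN^3\le1$, the theorem follows from \eqref{eq:rough}. Otherwise, apply Proposition \ref{prop:param} starting at $s_0=\max(s,N^{-3})$. By \eqref{eq:rough}, we may take $\alpha_k(\xi')=C|\xi'|^{-\mu}(1+|s_k^{1/3}\xi'|^\e)$, and $|F(s_0)|\lesssim N^{-\mu}$ in both cases. With Lemma \ref{lem:R},
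\[ N^\mu|P(t,s)f(\xi)|\lesssim\ell(t,N)\ell(s_0,N)+\ell(t,N)\sum_k\ell(s_k,N)(s_kN^3)^{-1/96}\lesssim\ell(t,N)\ell(s,N).\qedhere \]
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:lwp}}\label{sec:proof}

\subsection{Existence and continuous dependence}

Let $T\le1$ and $\xi_k=|\xi|+t_k^{-1/3}$. Given $v\in X_\omega(T)$ and $k\ge1$, define $\cB_k[v]$ as follows. It vanishes for $t\le t_k$. On $I_k$ it solves $d=\cQ_{t_k}[v]+\cL_{t_k}d$. For $t\ge t_{k-1}$ it equals $P(t,t_{k-1})d(t_{k-1})$. Set $\cB=\sum_k\cB_k$. We solve
\begin{equation}\label{eq:fix}
v=P(\cdot,0)z+\cB[v].
\end{equation}
By Theorem \ref{thm:lin} and \eqref{eq:local},
\begin{equation}\label{eq:free}
\|P(\cdot,0)z(\xi)\|_{I_j}\lesssim\omega(|\xi|)\,\ell(t_j,\xi)\,\|z\|_\omega\lesssim\Omega(\xi)\|z\|_\omega.
\end{equation}

Let $v,v'$ lie in the ball of radius $A'$ of $X_\omega(T)$, and put $\mathsf d=A'(1+A')\|v-v'\|_{X_\omega(T)}$. The functions $\omega(\xi_k)\log^{6-M}(2+\xi_k)$ are envelopes, uniformly in $k$. Also $\ell(t_k,\xi)\lesssim\log(2+\xi_k)$. Proposition \ref{prop:Q}, estimate \eqref{eq:local} and Theorem \ref{thm:lin} therefore give, for $k\ge j$,
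\[ \|(\cB_k[v]-\cB_k[v'])(\cdot,\xi)\|_{I_j}\lesssim\mathsf d\,\omega(\xi_k)\log^{7-M}(2+\xi_k)\,\ell(t_j,\xi). \]
We have $\omega(\xi_k)\le\omega(\xi_j)$ and $\log(2+\xi_k)\gtrsim\log(2+\xi_j)+k-j$. Since $M>8$, we may sum over $k$:
\begin{equation}\label{eq:B}
\|(\cB[v]-\cB[v'])(\cdot,\xi)\|_{I_j}\lesssim\mathsf d\,\omega(\xi_j)\,\ell(t_j,\xi)\log^{8-M}(2+\xi_j).
\end{equation}
So $\cB[0]=0$, and $\cB$ has Lipschitz constant $O(A'(1+A')\log^{8-M}(2+T^{-1/3}))$ on the ball. Take $A'=CA$, and then $T$ small, or $T=1$ if $A$ is small. The contraction principle gives a solution of \eqref{eq:fix}, which is a Lipschitz function of $z$.

By construction, $v$ satisfies \eqref{eq:int} on each $I_k$. By \eqref{eq:rough} and \eqref{eq:B}, $v(t,\xi)\to z(\xi)$ as $t\to0$. Uniqueness of the fixed point gives $v(t,-\xi)=\overline{v(t,\xi)}$. By Lemma \ref{lem:distr}, $w=v-z$ yields a real distributional solution.

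We now prove \eqref{eq:main}. By \eqref{eq:free} and \eqref{eq:B},
\[ \|(v_1-v_2)(\cdot,\xi)\|_{I_k}\lesssim\omega(|\xi|)\ell(t_k,\xi)\|z_1-z_2\|_\omega. \]
This is \eqref{eq:main} when $t|\xi|^3\ge1$. When $t|\xi|^3\le1$, we use \eqref{eq:int} with \eqref{eq:Llow} and Proposition \ref{prop:Q}. For $t_k\le t$, they bound the oscillation of $(v_1-v_2)(\cdot,\xi)$ on $I_k$ by
\[ C(t_k^{1/3}|\xi|)^\delta\,\omega(t_k^{-1/3})\|z_1-z_2\|_\omega. \]
The sum over these $k$ is $O(\omega(t^{-1/3})\|z_1-z_2\|_\omega)$, as required.

\subsection{Uniqueness}

Let $w'$ be any other function as in Theorem \ref{thm:main}, and let $v'=z+w'$. By Lemma \ref{lem:distr}, $v'$ satisfies \eqref{eq:int} for a.e.\ $\xi$. In what follows, suprema in $\xi$ are essential suprema. Summing the oscillations as above, and using that $\Omega$ is bounded, we get $|w'(t_k,\xi)|\lesssim\min(1,t_k^{1/3}|\xi|)^\delta$. Hence $\|w'(t_k)\|_{B_{-\e}}\lesssim t_k^{\e/3}$ for small $\e>0$, and $P(t,t_k)w'(t_k)\to0$ by Proposition \ref{prop:growth}. By uniqueness in \eqref{eq:local},
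\[ v'(t)=P(t,t_k)z+P(t,t_k)w'(t_k)+\sum_{j\le k}\cB_j[v'](t),\qquad t\ge t_k. \]
Letting $k\to\infty$, we see that $v'$ solves \eqref{eq:fix}. By \eqref{eq:B}, $v'=v$ on $(0,t_j]$ for $j$ large. Corollary \ref{cor:short} with $\alpha=\Omega$, applied on finitely many short intervals, extends the equality to $(0,T]$. This completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Positive times}

Apply Corollary \ref{cor:short} with $\alpha=\omega(|\xi|)$. If $I$ is a small enough neighbourhood of $t_0$, the right side of \eqref{eq:int} is a contraction on a ball of radius $CA$. This gives existence and Lipschitz dependence. The same corollary on shorter intervals gives uniqueness without restriction on the size. Together with Lemma \ref{lem:distr}, this proves Theorem \ref{thm:lwp}.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Here $V\not\equiv0$, so $a\ne0$ by Proposition \ref{prop:V}(iv). The idea is to place the perturbation far to the right. It then meets $\cS$ only at times when the parametrix is accurate.

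\begin{lem}\label{lem:z0}
There is a smooth perturbation $z_0$, supported in $1/2\le|\xi|\le3/2$, such that $\liminf_{t\to\infty}|P(t,0)z_0(1)|/\log t>0$.
\end{lem}

\begin{proof}
The vectors $(c,\bar c)$ span $\mathbb C^2$, and the range of $\mathsf J$ is spanned by $(1,-1)$. So we can choose $|c|=1$ such that the first component of $a\mathsf J\mathsf CZ_\infty^{-1}(c,\bar c)$ has modulus $c_0>0$. Let $\chi\in C_c^\infty(-\frac12,\frac12)$ be real with $\chi(0)=1$. For $y_0\ge1$, define
\[ z_0(\xi)=c\,\chi(\xi-1)e^{-iy_0(\xi-1)}\quad(\xi>0),\qquad z_0(-\xi)=\overline{z_0(\xi)}. \]
We take $N=1$ and let $F$ be associated with $P(\cdot,0)z_0$. Thus $F(0,\zeta)=\chi(\zeta)(ce^{-iy_0\zeta},\bar ce^{iy_0\zeta})$. Let $s\ge1$.

\emph{Step 1. Up to time $s$.} For $t\le2s$, the Airy solution $\mathrm z$ with profile $z_0$ satisfies $|\mathrm z(t,x)|\lesssim_s\jap{x-y_0}^{-2}$. Since $\cS^2\lesssim(t|x|)^{-1/2}$, we get $\|\cS^2\mathrm z(t)\|_{L^1}\lesssim_s(ty_0)^{-1/2}$. Combining this with \eqref{eq:L}, for $r\le s$ and small $\e>0$,
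\[ \|\cL_rz_0(\cdot,\xi)\|_{[r,2r]}\lesssim_s\min\big(1,|\xi|(r/y_0)^{1/2}\big)\le|\xi|^\e(r/y_0)^{\e/2}. \]
As in \eqref{eq:rough}, it follows that $\sup_\zeta|F(s,\zeta)-F(0,\zeta)|\lesssim_sy_0^{-\e/2}$.

\emph{Step 2. After time $s$.} By Theorem \ref{thm:lin}, we may apply Proposition \ref{prop:param} with $\alpha_k=C\ell(s_k,\cdot)$, uniformly in $y_0$. With Step 1 and Lemma \ref{lem:R}, for $t\ge2s$,
\[ \big|F(t,0)-[R(t,s;D)F(0)](0)\big|\le\big(Cs^{-1/50}+C_sy_0^{-\e/2}\big)\log t. \]
Write $\chi(\zeta)=\int\check\chi(y)e^{-iy\zeta}dy$, so that $\int\check\chi=1$. Then
\[ [R(t,s;D)F(0)](0)=\int\check\chi(y)\Big(R(t,s;y+y_0)\binom c0+R(t,s;y-y_0)\binom0{\bar c}\Big)dy. \]
By \eqref{eq:U0}, as $t\to\infty$, the matrix $\mathbf E(t)^{-1}R(t,s;y)/\log t$ converges to $ia\mathsf J\mathsf CZ(s,y)^{-1}$ for $y\ne0$. The convergence is bounded, because $|R|\lesssim\log(2+t/s)$. By \eqref{eq:Zinf}, the limit tends to $ia\mathsf J\mathsf CZ_\infty^{-1}$ as $|y|\to\infty$. Dominated convergence now gives
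\[ \liminf_{t\to\infty}\frac{|P(t,0)z_0(1)|}{\log t}\ge c_0-Cs^{-1/50}-o(1)\qquad\text{as }y_0\to\infty. \]
Choose $s$ large, and then $y_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) Let $N_j=N_1^j$ with $N_1$ large, and set
\[ z(\xi)=\sum_{j\ge1}\omega(N_j)\,z_0(\xi/N_j). \]
The supports are disjoint and $|z|\lesssim\omega(|\xi|)$. By scaling and Lemma \ref{lem:z0}, the $j$-th term contributes to $P(t,0)z(N_j)$ the amount $\omega(N_j)P(tN_j^3,0)z_0(1)$. Its modulus is at least $c_1\omega(N_j)\ell(t,N_j)$ once $tN_j^3$ is large, where $c_1>0$ does not depend on $N_1$.

Fix $\mu\in(\nu,1/2)$ and $\e\in(0,\mu_0)$. By \eqref{eq:omega}, the sum of the earlier terms and the sum of the later terms are bounded respectively by
\[ CN_1^{\nu-\mu}\omega(N_j)|\xi/N_j|^{-\mu}\quad\text{and}\quad CN_1^{-\e}\omega(N_j)|\xi/N_j|^\e. \]
By Theorem \ref{thm:lin}, they contribute at most $\frac14c_1\omega(N_j)\ell(t,N_j)$ if $N_1$ is large. Also $|z(N_j)|\lesssim\omega(N_j)$. Hence, for $tN_j^3\ge C_0$ with $C_0$ large,
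\[ |(P(t,0)z-z)(N_j)|>\tfrac12c_1\omega(N_j)\ell(t,N_j). \]
The function $P(t,0)z-z$ is continuous, by Proposition \ref{prop:growth} and Theorem \ref{thm:lin}. So the inequality persists near $N_j$. By \eqref{eq:B}, the remaining part $\cB[v]$ of $w$ is $O(\omega(N_j)\ell(t,N_j)\log^{8-M}(2+N_j))$ there. Since $N_j^3\ge C_0$, it is negligible if $C_0$ is large enough.

(b) Take $z=\varepsilon z_0(\cdot/N)$. For fixed $N$ and small $\varepsilon$, the solution exists up to $T=1$, and $\cB[v]=O_N(\varepsilon^2)$ uniformly in $(t,\xi)$ by \eqref{eq:B}. By scaling, continuity and Lemma \ref{lem:z0},
\[ \liminf_{\varepsilon\to0}\frac{\|w(t)\|_{L^\infty}}{\|z\|_{L^\infty}}\gtrsim\log(tN^3) \]
when $tN^3$ is large. Let $N\to\infty$.
\end{proof}

\end{document}
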